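\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Poulsen simplex and the Gurarij space]{Simplicity of the automorphism groups of the Poulsen simplex and the Gurarij space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the method of maximally moving automorphisms to structures that are only approximately homogeneous. We use it to prove that the automorphism group of the Poulsen simplex is simple, and that the linear isometry group of the real or complex Gurarij space is simple modulo scalars. The Baire category step also shows that the outer automorphism group of Hall's universal group is simple.
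\end{abstract}

\maketitle

\section{Introduction}

The Poulsen simplex and the Gurarij space are the basic Fra\"iss\'e limits of convexity theory and Banach space theory. Much is known about their automorphism groups as topological groups. The isometry group of the Gurarij space is a universal Polish group \cite{BY} and is extremely amenable, and the Poulsen simplex is the universal minimal flow of its own automorphism group \cite{BLLM}. Here we determine the normal subgroups of these groups.

For discrete structures, results of this kind go back to the simplicity of the automorphism group of the random graph \cite{Tru}. A general approach through Baire category was found by Lascar \cite{Las} and adapted to free amalgamation classes by Macpherson and Tent \cite{MT}. Tent and Ziegler \cite{TZ} recast it in terms of a stationary independence relation and automorphisms that \emph{move maximally}. This led to the simplicity of the isometry group of the bounded Urysohn space \cite{TZb}.

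Calderoni, Kwiatkowska and Tent \cite{CKT} showed that full stationarity is more than the method needs. Independence may leave part of a type undetermined, provided that a separate argument controls this part. For other extensions see \cite{Li} and \cite{BSWY}.

All of this work assumes that finite tuples of the same type lie in the same orbit. For the Poulsen simplex and the Gurarij space this holds only up to an arbitrarily small error. For example, the Gurarij space has both smooth and non-smooth unit vectors. Moreover, the natural amalgam does not depend continuously on the types being amalgamated. As far as we know, the normal subgroups of the two groups, even the closed ones, have not been determined. We follow the plan of \cite{TZ} and \cite{CKT}. In our setting the part that independence leaves uncontrolled is a small perturbation of the base, and we remove it by a shadowing argument.

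The following notation lets us treat both structures at once.

\medskip\noindent
{\bf I. The Poulsen simplex}\quad
Let $K$ be the unique metrisable Choquet simplex with more than one point whose extreme points are dense \cite{Pou,LOS}. Put $\FF=\RR$ and $\Lambda=\{1\}$. Let $E$ be the Banach space of continuous affine real functions on $K$, and regard $K$ as a subset of $E^*$. Let $G$ be the group of surjective linear isometries of $E$ that fix the constant function $1$. The map $g\mapsto (g^*)^{-1}$ identifies $G$ with the group of affine homeomorphisms of $K$.

\medskip\noindent
{\bf II. The Gurarij space}\quad
Let $\FF$ be $\RR$ or $\CC$, and let $\Lambda=\{\lambda\in\FF\colon|\lambda|=1\}$. Let $E$ be the unique separable Banach space over $\FF$ with the following property \cite{Gur,Lus}: for finite-dimensional $X\subseteq Y$ and $\eps>0$, every linear isometry $X\to E$ extends to a $(1+\eps)$-isomorphic embedding of $Y$. Let $K$ be the unit ball of $E^*$ with the weak$^*$ topology, and let $G$ be the group of surjective linear isometries of $E$.

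\medskip
In both cases $G$ is a Polish group under pointwise convergence on $E$. We call $g\in G$ \emph{scalar} if it is multiplication by some $\lambda\in\Lambda$. We write $g^h=h^{-1}gh$ and $g^V=\{g^h\colon h\in V\}$.

\begin{theorem}\label{thm:main}
Let $G$ be as in {\rm I} or {\rm II}. If $g_1,\dots,g_6\in G$ are not scalar, then $G=g_1^Gg_2^G\cdots g_6^G$. Consequently:
\begin{enumerate}
\item the group of affine homeomorphisms of the Poulsen simplex is simple;
\item the proper normal subgroups of the linear isometry group of the real or complex Gurarij space are exactly the groups of scalars.
\end{enumerate}
\end{theorem}

\begin{remark}
It follows that every conjugation-invariant norm on $G/\Lambda$ is bounded and discrete. We do not know whether the number six can be lowered.
\end{remark}

The proof has two parts. In Section~\ref{sec:background} we define an approximate notion of moving maximally, and in Section~\ref{sec:main} we prove:

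\begin{theorem}\label{thm:three}
If $g_1,g_2,g_3\in G$ move maximally, then $g_3^Gg_2^Gg_1^G$ is comeagre in $G$.
\end{theorem}

In \cite{MT} and \cite{CKT} one usually has to pass to commutators to find a suitable automorphism. Section~\ref{sec:obtain} shows that this is unnecessary here:

\begin{proposition}\label{prop:max}
Every non-scalar $g\in G$ moves maximally.
\end{proposition}

Theorem~\ref{thm:main} follows, because any two comeagre sets $A,B\subseteq G$ satisfy $AB=G$.

The Baire category step has a short second application, given in Section~\ref{sec:hall}. Let $H$ be Hall's universal locally finite group \cite{Hall}. Paolini and Shelah \cite{PS} proved that $\Inn(H)$ is the largest locally finite normal subgroup of $\Aut(H)$. We show that there is no other proper nontrivial normal subgroup.

\begin{theorem}\label{thm:hall}
If $g\in\Aut(H)$ is not inner, then every automorphism of $H$ is a product of eight conjugates of $g$ and $g^{-1}$. The normal subgroups of $\Aut(H)$ are $1$, $\Inn(H)$ and $\Aut(H)$.
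\end{theorem}

\section{Background and definitions}\label{sec:background}

Until Section~\ref{sec:hall} we work in Case I or Case II. We give $\FF^n$ the maximum norm $|\cdot|$, and $d$ denotes the resulting Hausdorff distance. A tuple $x\in E^n$ is viewed as a continuous affine map $K\to\FF^n$ commuting with $\Lambda$. We put $\|x\|=\max_{p\in K}|x(p)|$. Note that $(gx)(p)=x(g^*p)$. The empty tuple is allowed.

\begin{definition}
The \emph{type} of $x\in E^n$ is the set $\tp(x)=x(K)$. A subset of a product of copies of $K$ and $\FF$ is \emph{admissible} if it is non-empty, compact, convex and invariant under the diagonal action of $\Lambda$.
\end{definition}

Types are admissible, $\tp(gx)=\tp(x)$ for $g\in G$, and $d(\tp(x),\tp(y))\le\|x-y\|$. Describing types by convex data is a familiar device; compare \cite{BH}.

We need just one known result about $E$, namely that it is a Fra\"iss\'e limit. See \cite{KS} for the Gurarij space, and \cite{Lup,BLLM} for all our cases. In Case I, a \emph{space} is a linear space of continuous real functions on a compact set which contains $1$ and carries the supremum norm, and an \emph{embedding} is a linear isometry preserving $1$. In Case II these words mean normed space and linear isometry.

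\begin{fact}\label{fact}
Every finite-dimensional space embeds into $E$. If $X\subseteq E$ is a finite-dimensional space, $j\colon X\to E$ is an embedding and $\eps>0$, then there is $h\in G$ with $\|h|_X-j\|<\eps$.
\end{fact}

\begin{lemma}\label{lem:hom}
Let $\eps>0$.
\begin{enumerate}
\item Every admissible $S\subseteq\FF^n$ is the type of some tuple.
\item If $d(\tp(x),\tp(y))<\eps$, then $\|hx-y\|<\eps$ for some $h\in G$.
\item If $T\subseteq\FF^m\times\FF^n$ is admissible and its first projection is $\tp(a)$, then there is a tuple $(a',x)$ of type $T$ with $\|a'-a\|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed into $E$ the space spanned by the coordinate functions on $S$, together with $1$ in Case I. Let $x$ be the image of the tuple of coordinate functions. A compact convex set is determined by the maxima on it of $\operatorname{Re}\ell$, for $\ell$ linear. On an admissible set this maximum is $\|\ell\|$ in Case II, and it is $\|\ell+r\|-r$ for large $r$ in Case I. Hence $\tp(x)=S$.

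(2) If $\tp(x)=\tp(y)$, then $x\mapsto y$ extends to an embedding and Fact~\ref{fact} applies. In general let $\delta=d(\tp(x),\tp(y))$. The set $\{(s,t)\in\tp(x)\times\tp(y)\colon|s-t|\le\delta\}$ is admissible and projects onto both factors. Let $(x',y')$ have this type, so that $\|x'-y'\|\le\delta$. By the first case we can move $x$ arbitrarily close to $x'$, and $y'$ arbitrarily close to $y$. The composition of the two maps is as required.

(3) Realise $T$ by (1), and then apply (2) to the first $m$ coordinates.
\end{proof}

\begin{definition}\label{def:max}
Let $g\in G$ and $a\in E^m$, and let $T\subseteq\FF^m\times\FF^n$ be admissible with first projection $\tp(a)$. Put
\[
T[g,a]=\{(\alpha,\xi,\alpha',\xi')\colon(\alpha,\xi)\in T,\ (\alpha',\xi')\in T,\ (\alpha,\alpha')\in\tp(a,ga)\}.
\]
We say that $g$ \emph{moves maximally} if for all such $a$ and $T$ and every $\eps>0$ there is $x\in E^n$ with
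\[
d\big(\tp(a,x,ga,gx),\,T[g,a]\big)<\eps .
\]
\end{definition}

If $g$ moves maximally, then so does every conjugate of $g$.

\begin{remark}
Call $b$ and $c$ independent over $a$ if $\tp(a,b,c)$ is the fibre product of $\tp(a,b)$ and $\tp(a,c)$ over $\tp(a)$. For this relation, the equality $\tp(a,x,ga,gx)=T[g,a]$ is the condition used in \cite{TZ} and \cite{CKT}.
\end{remark}

A fibre product of limits can be larger than the limit of the fibre products. The next lemma shows that the larger set can still be attained.

\begin{lemma}\label{lem:lift}
Suppose that $g$ moves maximally, that $u_k\in E^l$ and that $\tp(u_k,gu_k)\to R$. Let $B\subseteq\FF^n$ be admissible, and let $\rho\colon\FF^n\to\FF^l$ be a coordinate projection such that $\rho(B)$ is the first projection of $R$. Then there are $v_k\in E^n$ with $\|\rho v_k-u_k\|\to0$ and
\[
\tp(v_k,gv_k)\to\widetilde R:=\{(s,s')\in B^2\colon(\rho s,\rho s')\in R\}.
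\]
\end{lemma}

\begin{proof}
Both projections of $R$ equal $\lim\tp(u_k)=\rho(B)$. Let $\eps_k=d(\tp(u_k,gu_k),R)$. The set
\[
T_k=\{(\alpha,s)\in\tp(u_k)\times B\colon|\alpha-\rho s|\le\eps_k\}
\]
is admissible and projects onto $\tp(u_k)$. Let $v_k$ be given by Definition~\ref{def:max} for $u_k$, $T_k$ and $1/k$. Then $\|\rho v_k-u_k\|\le\eps_k+2/k$.

Moreover, $\tp(v_k,gv_k)$ is within $1/k$ of the set $R_k$ of all $(s,s')\in B^2$ such that $(\rho s,\rho s')$ has distance at most $\eps_k$ from $\tp(u_k,gu_k)$. We have $\widetilde R\subseteq R_k$, and for $(s,s')\in R_k$ the point $(\rho s,\rho s')$ has distance at most $2\eps_k$ from $R$. By compactness $R_k\to\widetilde R$.
\end{proof}

Finally we record the category argument of \cite{Las} and \cite{TZ}.

\begin{lemma}\label{lem:baire}
Let $\phi\colon X\to Y$ be a continuous map of Polish spaces with dense image. If $\phi(U)$ is somewhere dense for every non-empty open $U\subseteq X$, then $\phi(X)$ is comeagre.
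\end{lemma}

\begin{proof}
The preimage of a closed nowhere dense set is closed and has empty interior. So preimages of meagre sets are meagre. The set $\phi(X)$ is analytic, hence has the Baire property. If it were not comeagre, then $\phi(X)\cap W$ would be meagre for some non-empty open $W$. But then $\phi^{-1}(W)$ would be non-empty, open and meagre.
\end{proof}

\section{Proof of the main result}\label{sec:main}

This section proves Theorem~\ref{thm:three}. Let $g_1,g_2,g_3$ move maximally, and put $f_0=1$ and $f_i=g_if_{i-1}$. Fix $y\in E^m$ and $\eta>0$, and let $Q=\{\sigma\in\FF^m\colon|\sigma|\le\eta\}$. We thicken the types along the sequence $y,f_1y,f_2y,f_3y$ by setting
\[
S=\tp(y)+Q,\qquad D_i=\tp(f_{i-1}y,f_iy)+(Q\times Q)\quad(i=1,2,3).
\]
Call $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)$ a \emph{chain} if $(\sigma_{i-1},\sigma_i)\in D_i$ for each $i$. Let $D$ be the set of pairs $(\sigma_0,\sigma_3)$ coming from chains. All these sets are admissible. Both projections of each $D_i$, and hence of $D$, equal $S$. Evaluating $(y,f_1y,f_2y,f_3y)$ at points of $K$ shows that
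\begin{equation}\label{eq:thick}
\tp(y,f_3y)+(Q\times Q)\subseteq D .
\end{equation}

We write $\pi$ for the projection to the first $m$ coordinates. For $n\ge m$, a set $R\subseteq\FF^n\times\FF^n$ is \emph{$i$-attainable} if there are $u_k\in E^n$ with
\[
\tp(u_k,g_iu_k)\to R\qquad\text{and}\qquad\limsup_k\|\pi u_k-f_{i-1}y\|\le\eta .
\]

\begin{lemma}\label{lem:Di}
The set $D_i$ is $i$-attainable.
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:max} to $a=f_{i-1}y$ and $T=\{(\alpha,\sigma)\colon\alpha\in\tp(y),\ |\sigma-\alpha|\le\eta\}$. The projection of $T[g_i,a]$ to its second and fourth entries is $D_i$. The tuple $x$ obtained for $\eps$ satisfies $\|x-a\|\le\eta+2\eps$.
\end{proof}

The next statement is modelled on the four-step amalgamation in \cite{TZ} and \cite{CKT}.

\begin{proposition}\label{prop:square}
Let $B\subseteq\FF^n$ and $T\subseteq B^2$ be admissible. Suppose that both projections of $T$ equal $B$ and that $(\pi\times\pi)(T)=D$. Then there is an admissible set $Z\subseteq B^4$, with coordinates $(s_0,s_1,s_2,s_3)$, such that
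\begin{enumerate}
\item the projection of $Z$ to $(s_0,s_3)$ is $T$;
\item for $i=1,2,3$, the projection $R_i$ of $Z$ to $(s_{i-1},s_i)$ is $i$-attainable, and $(\pi\times\pi)(R_i)\subseteq D_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
\[
Y=\{(s_0,\sigma_1,\sigma_2,s_3)\colon(s_0,s_3)\in T\text{ and }(\pi s_0,\sigma_1,\sigma_2,\pi s_3)\text{ is a chain}\}.
\]
Since $(\pi\times\pi)(T)=D$, the set $Y$ projects onto $T$, and every chain comes from a point of $Y$. Let $B_1$ and $B_3$ be the projections of $Y$ to $(s_0,\sigma_1)$ and to $(\sigma_2,s_3)$. Both project onto $B$. Every pair in $D_1$ or $D_3$ extends to a chain. Therefore $(s,\sigma)\mapsto(\pi s,\sigma)$ maps $B_1$ onto $D_1$, and $(\sigma,s)\mapsto(\sigma,\pi s)$ maps $B_3$ onto $D_3$.

Let $(u_k)$ and $(u_k')$ witness Lemma~\ref{lem:Di} for $i=1$ and $i=3$. After passing to subsequences, the limits
\[
W_1=\lim\tp(u_k,g_1u_k,g_1^2u_k),\qquad W_3=\lim\tp(g_3^{-1}u'_k,u'_k,g_3u'_k)
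\]
exist. The projections of $W_i$ to its first two entries and to its last two entries both equal $D_i$. Define subsets of $B^2$ by
\begin{align*}
R_1&=\{(s,s')\colon(s,\pi s')\in B_1,\ \exists\sigma\,[(s',\sigma)\in B_1,\ (\pi s,\pi s',\sigma)\in W_1]\},\\
R_2&=\{(s,s')\colon(\pi s,\pi s')\in D_2\},\\
R_3&=\{(s,s')\colon(\pi s,s')\in B_3,\ \exists\sigma\,[(\sigma,s)\in B_3,\ (\sigma,\pi s,\pi s')\in W_3]\}.
\end{align*}
Clearly $(\pi\times\pi)(R_i)\subseteq D_i$. The set $R_2$ is $2$-attainable by Lemmas~\ref{lem:Di} and~\ref{lem:lift}.

For $R_1$, apply Lemma~\ref{lem:lift} to $g_1$, the tuples $(u_k,g_1u_k)$, the set $B_1$ and $\rho(s,\sigma)=(\pi s,\sigma)$. The resulting limit consists of those $((s,\tau),(s',\sigma))\in B_1^2$ with $\tau=\pi s'$ and $(\pi s,\pi s',\sigma)\in W_1$. Deleting the coordinates $\tau$ and $\sigma$ shows that $R_1$ is $1$-attainable. The same argument with $g_3$, $(g_3^{-1}u'_k,u'_k)$ and $B_3$ shows that $R_3$ is $3$-attainable.

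We need two properties of $R_1$.
\begin{itemize}
\item[(a)] If $(s_0,\sigma_1)\in B_1$, then there is $s_1$ with $\pi s_1=\sigma_1$ and $(s_0,s_1)\in R_1$.
\item[(b)] For each $s_1\in B$ there is $\sigma_0$ with $(\sigma_0,\pi s_1)\in D_1$ such that $(s_0,s_1)\in R_1$ whenever $\pi s_0=\sigma_0$ and $(s_0,\pi s_1)\in B_1$.
\end{itemize}
For (a), choose $\sigma$ with $(\pi s_0,\sigma_1,\sigma)\in W_1$. Then $(\sigma_1,\sigma)\in D_1$, so there is $(s_1,\sigma)\in B_1$ with $\pi s_1=\sigma_1$. For (b), choose $\sigma$ with $(s_1,\sigma)\in B_1$, and then $\sigma_0$ with $(\sigma_0,\pi s_1,\sigma)\in W_1$. Reversing the order of the entries gives the corresponding properties (a$'$) and (b$'$) of $R_3$.

Let $Z$ be the set of all $(s_0,s_1,s_2,s_3)$ with $(s_0,s_3)\in T$ and $(s_{i-1},s_i)\in R_i$ for each $i$. It is compact, convex and $\Lambda$-invariant. We check that it projects onto each of $T,R_1,R_2,R_3$.

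A pair $(s_0,s_3)\in T$ extends to a point of $Y$. Then (a) and (a$'$) provide $s_1$ and $s_2$.

If $(s_0,s_1)\in R_1$, then $(s_0,\pi s_1)\in B_1$ extends to some $(s_0,\pi s_1,\sigma_2,s_3)\in Y$, and (a$'$) provides $s_2$. The case of $R_3$ is symmetric.

If $(s_1,s_2)\in R_2$, take $\sigma_0$ and $\sigma_3$ from (b) and (b$'$). The chain $(\sigma_0,\pi s_1,\pi s_2,\sigma_3)$ comes from some $(s_0,\pi s_1,\pi s_2,s_3)\in Y$. By the choice of $\sigma_0$ and $\sigma_3$ we have $(s_0,s_1,s_2,s_3)\in Z$.
\end{proof}

Proposition~\ref{prop:square} asks for the exact equality $(\pi\times\pi)(T)=D$, whereas an open condition on an automorphism only determines types approximately. We now show how to restore exactness. A \emph{path} is a sequence $(\tau_k)$, indexed by an interval of $\ZZ$, whose consecutive pairs lie in $D$.

\begin{proposition}\label{prop:shadow}
There are $z\in E^m$ with $\|z-y\|\le2\eta$ and a non-empty open set $O\subseteq G$ with the following property. For $f\in O$ let
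\[
\Theta_f=\{(p,\tau)\in K\times S^{\ZZ}\colon\tau\text{ is a path and }|\tau_k-(f^kz)(p)|\le\eta\text{ for all }k\}.
\]
Then $\Theta_f$ projects onto $K$, and $\{(\tau_0,\tau_1)\colon(p,\tau)\in\Theta_f\}=D$. If $m=0$, we may take $O=G$.
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. Otherwise, by the Markov--Kakutani theorem, $f_3^*$ fixes some $p_*\in K$. Put $\sigma_*=y(p_*)$. By \eqref{eq:thick},
\begin{equation}\label{eq:centre}
(\sigma_*,\sigma_*)+(Q\times Q)\subseteq D .
\end{equation}

Choose an integer $N\ge1$ with $2\|y\|/N\le\eta$. Given $\sigma\in S$, pick $p\in K$ with $|\sigma-y(p)|\le\eta$, and put
\[
p_j=\Big(1-\frac jN\Big)(f_3^*)^jp+\frac jN\,p_*\qquad(0\le j\le N).
\]
Then $|y(p_{j+1})-y(f_3^*p_j)|\le2\|y\|/N\le\eta$. So by \eqref{eq:thick} the sequence $\sigma,y(p_1),\dots,y(p_N)$ is a path from $\sigma$ to $\sigma_*$. Using $(f_3^*)^{-1}$ instead gives a path of the same length from $\sigma_*$ to $\sigma$. With $L=N+2$, it follows that every $(\sigma_0,\sigma_1)\in D$ extends to a path $(\sigma_k)_{|k|\le L}$ with $\sigma_k=\sigma_*$ for $|k|\ge L-1$.

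Choose $0<t<1$ with $t\diam(S)\le\eta$, and put $\delta=t\eta$. Let $\Pi$ be the admissible set of all paths indexed by $\{-L,\dots,L\}$, and let $(z_k)_{|k|\le L}$ have type $\Pi$. Then $\tp(z_0)=S$ is within $\eta$ of $\tp(y)$. By Lemma~\ref{lem:hom} we may assume that $z:=z_0$ satisfies $\|z-y\|<2\eta$. Define the open set
\[
O=\big\{f\in G\colon d\big(\tp((f^kz)_{|k|\le L}),\,\Pi\big)<\delta\big\}.
\]
Every path can be prolonged in both directions, so $(z_k)_{-L\le k<L}$ and $(z_{k+1})_{-L\le k<L}$ have the same type. Hence some $f\in G$ satisfies $\|fz_k-z_{k+1}\|<\delta/L$ for $-L\le k<L$. Then $\|f^kz-z_k\|<\delta$ for $|k|\le L$. Thus $O\ne\emptyset$.

Now let $f\in O$. For $p\in K$ and $k\in\ZZ$ put
\[
\tau^p_k=(1-t)(f^kz)(p)+t\sigma_* .
\]
Since $\tp(f^kz,f^{k+1}z)=\tp(z,fz)$ is within $\delta$ of $D$, we can write $((f^kz)(p),(f^{k+1}z)(p))=w+e$ with $w\in D$ and $|e|\le t\eta$. Then
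\[
(\tau^p_k,\tau^p_{k+1})=(1-t)w+t\Big((\sigma_*,\sigma_*)+\frac{1-t}{t}\,e\Big),
\]
which lies in $D$ by \eqref{eq:centre} and convexity. Also $|\tau^p_k-(f^kz)(p)|\le t\diam(S)\le\eta$. So $(p,\tau^p)\in\Theta_f$.

Finally let $(\sigma_0,\sigma_1)\in D$, and extend it to $(\sigma_k)_{|k|\le L}$ as above. As $f\in O$, there is $p\in K$ with $|(f^kz)(p)-\sigma_k|<\delta$ for $|k|\le L$. Put $\tau_k=\sigma_k$ for $|k|<L$ and $\tau_k=\tau_k^p$ for $|k|\ge L$. We have $\tau_{\pm(L-1)}=\sigma_*$ and $|\tau_{\pm L}-\sigma_*|\le\delta\le\eta$. So $\tau$ is a path by \eqref{eq:centre}, and $(p,\tau)\in\Theta_f$.
\end{proof}

\begin{proposition}\label{prop:dense}
For every neighbourhood $V$ of $1$ in $G$, the set $g_3^Vg_2^Vg_1^V$ is somewhere dense. For $V=G$ it is dense.
\end{proposition}

\begin{proof}
Choose a tuple $c$ and $\eta>0$ such that $\|hc-c\|\le11\eta$ implies $h\in V$. If $V=G$, let $c$ be empty. Apply the above to
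\[
y=(c,\ f_1^{-1}c,\ f_2^{-1}c),
\]
whose three blocks we number $0,1,2$. Thus block $i$ of $f_iy$ is $c$. Take $z$ and $O$ from Proposition~\ref{prop:shadow}. Let $f\in O$, let $x$ be any tuple containing $z$, and let $0<\eps\le\eta$. It suffices to find $h_1,h_2,h_3\in V$ with
\begin{equation}\label{eq:goal}
\|g_3^{h_3}g_2^{h_2}g_1^{h_1}x-fx\|<8\eps .
\end{equation}

The set $\Theta_f$ is admissible, and so are
\begin{align*}
B&=\{(\tau_0,x(p))\colon(p,\tau)\in\Theta_f\},\\
T&=\big\{\big((\tau_0,x(p)),(\tau_1,(fx)(p))\big)\colon(p,\tau)\in\Theta_f\big\}.
\end{align*}
The map $(p,\tau)\mapsto(f^*p,(\tau_{k+1})_k)$ permutes $\Theta_f$, so both projections of $T$ equal $B$. By Proposition~\ref{prop:shadow} we have $(\pi\times\pi)(T)=D$, and the projection of $T$ to the remaining coordinates is $\tp(x,fx)$.

Let $Z$ be given by Proposition~\ref{prop:square}. By Lemma~\ref{lem:hom}(3) there is a tuple $(v_0,v_1,v_2,v_3)$ of type $Z$, where $v_i=(w_i,x_i)$ and $w_i=\pi v_i$, such that
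\[
\|x_0-x\|<\eps\qquad\text{and}\qquad\|x_3-fx\|<\eps .
\]
As $\tp(v_{i-1},v_i)=R_i$ is $i$-attainable, there is $u_i$ with $d(\tp(u_i,g_iu_i),R_i)<\eps$ and $\|\pi u_i-f_{i-1}y\|<\eta+\eps$. Lemma~\ref{lem:hom}(2) gives $h_i\in G$ with
\[
\|h_iv_{i-1}-u_i\|<\eps\qquad\text{and}\qquad\|h_iv_i-g_iu_i\|<\eps .
\]
Hence $\|g_i^{h_i}v_{i-1}-v_i\|<2\eps$. Since all maps are isometries, \eqref{eq:goal} follows.

It remains to show that $h_i\in V$. For $i=0,1,2$ let $c_i$ be block $i$ of $w_i$. In every point of $B$, the entry $\tau_0$ is within $\eta$ of the coordinates corresponding to $z$. So $\|w_0-z\|\le\eta+\eps$, and therefore $\|c_0-c\|\le4\eta$.

For $i=1,2$ and $(\sigma,\sigma')\in D_i$, block $i-1$ of $\sigma$ and block $i$ of $\sigma'$ differ by at most $2\eta$. As $\tp(w_{i-1},w_i)\subseteq D_i$, we get $\|c_i-c_{i-1}\|\le2\eta$. Thus $\|c_i-c\|\le8\eta$ for $i=0,1,2$.

Finally, for $i=1,2,3$, the tuple $h_ic_{i-1}$ is within $\eps$ of block $i-1$ of $\pi u_i$, which is within $\eta+\eps$ of $c$. So $\|h_ic-c\|\le 9\eta+2\eps\le11\eta$.
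\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\phi(h_1,h_2,h_3)=g_3^{h_3}g_2^{h_2}g_1^{h_1}$. By Proposition~\ref{prop:dense}, $\phi$ has dense image. Every non-empty open $U\subseteq G^3$ contains a set $h_1V\times h_2V\times h_3V$ with $V$ a neighbourhood of $1$. Applying Proposition~\ref{prop:dense} to the conjugates $g_i^{h_i}$ shows that $\phi(U)$ is somewhere dense. Now use Lemma~\ref{lem:baire}.
\end{proof}

\section{Obtaining automorphisms that move maximally}\label{sec:obtain}

We now prove Proposition~\ref{prop:max}. The values of a tuple at finitely many extreme points of $K$ can be prescribed almost freely, and we apply this to points $p$ and $g^*p$ together. Such interpolation properties are classical for simplices and $L^1$-preduals. We derive what we need from Lemma~\ref{lem:hom}, so that one proof covers all cases.

\begin{lemma}\label{lem:graph}
Let $\Theta\subseteq K\times\FF^n$ be admissible with first projection $K$, and let $\mathcal N\supseteq\Theta$ be open in $K\times\FF^n$. Then there is $x\in E^n$ whose graph lies in $\mathcal N$ and whose type is the second projection of $\Theta$.
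\end{lemma}

\begin{proof}
By compactness there are a tuple $a$ and $\eps>0$ such that $(p,\xi)\in\mathcal N$ whenever $(q,\xi)\in\Theta$ and $|a(p)-a(q)|<\eps$. By Lemma~\ref{lem:hom}(3) there is $(a',x)$ of type $\{(a(q),\xi)\colon(q,\xi)\in\Theta\}$ with $\|a'-a\|<\eps$. For each $p\in K$ there is $q$ with $(q,x(p))\in\Theta$ and $a(q)=a'(p)$. Hence $(p,x(p))\in\mathcal N$.
\end{proof}

The following is well known; see \cite{LOS,Lup}.

\begin{lemma}\label{lem:extreme}
The extreme points of $K$ are dense in $K$.
\end{lemma}

\begin{proof}
Let $U$ be an open neighbourhood of $p_0\in K$. Let $\Theta$ be the convex hull of $K\times\{0\}$ and $\{(\lambda p_0,\lambda)\colon\lambda\in\Lambda\}$. Its only point with second coordinate $1$ is $(p_0,1)$. Apply Lemma~\ref{lem:graph} with $\mathcal N$ the complement of $(K\setminus U)\times\{1\}$. Then $1$ is an extreme point of $\tp(x)$, so $x^{-1}(1)$ is a non-empty closed face of $K$. This face lies in $U$ and contains an extreme point of $K$.
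\end{proof}

\begin{lemma}\label{lem:interp}
Let $T\subseteq\FF^m\times\FF^n$ be admissible with first projection $\tp(a)$, and let $\delta>0$. Let $q_1,\dots,q_r$ be extreme points of $K$ in distinct $\Lambda$-orbits, and let $(\beta_l,\zeta_l)\in T$ satisfy $|a(q_l)-\beta_l|<\delta$. Then there is $x\in E^n$ such that every point of $\tp(a,x)$ is within $2\delta$ of $T$, and $|x(q_l)-\zeta_l|<2\delta$ for all $l$.
\end{lemma}

\begin{proof}
The set
\[
\Theta_0=\{(p,\xi)\colon\text{there is }\alpha\text{ with }(\alpha,\xi)\in T\text{ and }|a(p)-\alpha|\le\delta\}
\]
is admissible and projects onto $K$. Since $q_l\neq0$, it does not belong to the compact set
\[
F_l=\bigcup_{j\ne l}\Lambda q_j\ \cup\ \{\lambda^{-1}q_l\colon\lambda\in\Lambda,\ |\lambda\zeta_l-\zeta_l|\ge\delta\}.
\]
Choose an open neighbourhood $U_l$ of $q_l$ in $K$ such that $\overline{U_l}\cap F_l=\emptyset$ and $|a(p)-\beta_l|\le\delta$ on $\overline{U_l}$. Put
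\[
X=\Big\{(p,\xi)\in\Theta_0\colon p\notin\bigcup_l\Lambda U_l\Big\}\ \cup\ \bigcup_l\big\{(\lambda p,\lambda\zeta_l)\colon\lambda\in\Lambda,\ p\in\overline{U_l}\big\}.
\]
This is a compact $\Lambda$-invariant subset of $\Theta_0$ projecting onto $K$. By the choice of the $U_l$, if $(q_l,\xi)\in X$ then $|\xi-\zeta_l|<\delta$.

Let $\Theta\subseteq\Theta_0$ be the closed convex hull of $X$. As $q_l$ is extreme in $K$, the fibre of $\Theta$ over $q_l$ is a closed face of $\Theta$. Its extreme points are extreme in $\Theta$, so they lie in $X$ by Milman's theorem. By the Krein--Milman theorem, $(q_l,\xi)\in\Theta$ implies $|\xi-\zeta_l|\le\delta$.

Let $\mathcal N$ consist of all $(p,\xi)$ such that $(a(p),\xi)$ has distance less than $2\delta$ from $T$, and $|\xi-\zeta_l|<2\delta$ in case $p=q_l$. This set is open and contains $\Theta$, so Lemma~\ref{lem:graph} provides $x$.
\end{proof}

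\begin{lemma}\label{lem:eigen}
If $g\in G$ is not scalar, then $M=\{p\in K\colon g^*p\in\Lambda p\}$ is closed and nowhere dense in $K$. So is every $\Lambda$-orbit.
\end{lemma}

\begin{proof}
These sets are clearly closed. Suppose that $M$ contains a neighbourhood of some $p\ne0$, with $g^*p=\lambda p$. Let $q\in K$ be linearly independent from $p$. For all small $t\ge0$ the point $(1-t)p+tq$ lies in $M$. So the plane spanned by $p$ and $q$ contains three pairwise independent eigenvectors of $g^*$, and therefore $g^*q=\lambda q$. Thus $g$ is scalar. An orbit lies in a line through $0$, and each of its points is a limit of points of $K$ outside this line.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Let $g$ be non-scalar, and let $a$, $T$ and $\eps$ be as in Definition~\ref{def:max}. By compactness there is $0<\delta\le\eps$ with the following property:
\begin{itemize}
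\item[$(\ast)$] if $(\alpha,\alpha')\in\tp(a,ga)$, and both $(\alpha,\xi)$ and $(\alpha',\xi')$ are within $2\delta$ of $T$, then $(\alpha,\xi,\alpha',\xi')$ is within $\eps$ of $T[g,a]$.
\end{itemize}
Let $(\alpha_j,\xi_j,\alpha_j',\xi_j')$, for $j=1,\dots,r$, form an $\eps$-net in $T[g,a]$. The open sets
\[
\{p\in K\colon|a(p)-\alpha_j|<\delta,\ |a(g^*p)-\alpha_j'|<\delta\}
\]
are non-empty. By Lemmas~\ref{lem:extreme} and~\ref{lem:eigen} we can successively choose an extreme point $p_j$ in the $j$th set which lies outside $M$ and outside the orbits of $p_i$, $g^*p_i$ and $(g^*)^{-1}p_i$ for $i<j$. Then the $2r$ points $p_j$ and $g^*p_j$ are extreme and lie in distinct $\Lambda$-orbits.

Lemma~\ref{lem:interp} gives $x$ such that every point of $\tp(a,x)$ is within $2\delta$ of $T$, and
\[
|x(p_j)-\xi_j|<2\delta,\qquad|x(g^*p_j)-\xi_j'|<2\delta\qquad(j=1,\dots,r).
\]
The type of $(a,x,ga,gx)$ consists of the points $(a(p),x(p),a(g^*p),x(g^*p))$ for $p\in K$. By $(\ast)$ each of them is within $\eps$ of $T[g,a]$. The point given by $p_j$ is within $2\delta$ of the $j$th point of the net. Hence $d(\tp(a,x,ga,gx),T[g,a])\le3\eps$, and $\eps$ was arbitrary.
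\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Hall's universal group}\label{sec:hall}

From now on $G=\Aut(H)$, with the topology of pointwise convergence. Recall from \cite{Hall} that $H$ is a countable locally finite group with the following two properties.
\begin{itemize}
\item[(H1)] If $A\le H$ is finite, then every finite group containing $A$ embeds into $H$ over $A$.
\item[(H2)] Every isomorphism between finite subgroups of $H$ extends to an inner automorphism.
\end{itemize}
For finite $A\le H$, let $C(A)$ be its centraliser in $H$ and $G_A$ its pointwise stabiliser in $G$. Write $\iota_w(x)=wxw^{-1}$. By (H2), the set $\{\iota_w\colon w\in C(A)\}$ is dense in $G_A$. By (H1), every finite subgroup lies in a finite subgroup with trivial centre.

\begin{lemma}\label{lem:inner}
If $g\in G$ fixes $C(A)$ pointwise for some finite $A\le H$, then $g$ is inner.
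\end{lemma}

\begin{proof}
Let $B\le H$ be finite and $x\notin B$. Let $B'=\langle B,x\rangle$ act on $B'\times\{0,1\}$ by left multiplication. The permutation that exchanges $(b,0)$ and $(b,1)$ for all $b\in B$, and fixes the other points, commutes with $B$ but not with $x$. By (H1) it follows that $B$ is the centraliser of $C(B)$. Hence $g(B)=B$ for every finite $B\supseteq A$.

Fix such a $B\neq1$. By (H1) there is an involution $t$ such that $B$ and $tBt$ commute and intersect trivially. Then $g$ fixes $tBt\subseteq C(A)$ pointwise, so
\[
g(b)=g(t)\,(tbt)\,g(t)^{-1}\qquad(b\in B).
\]
Moreover $g(t)\in\langle A,t\rangle=(A\times tAt)\langle t\rangle$. We cannot have $g(t)\in A\times tAt$, since $g(B)=B\ne tBt$. So $g(t)=aa't$ with $a\in A$ and $a'\in tAt$, and $g$ agrees with $\iota_a$ on $B$. As $A$ is finite, a single $a$ works for all $B$.
\end{proof}

\begin{lemma}\label{lem:two}
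Let $A\le H$ be finite with trivial centre, and let $1\ne w\in C(A)$. Every $z\in C(A)$ has the form $w_1^{-1}w_2$, where $w_1$ and $w_2$ are conjugate to $w$ in $C(A)$.
\end{lemma}

\begin{proof}
We have $A\cap C(A)=1$. So by (H2), elements of $C(A)$ of the same order are conjugate in $C(A)$. By (H1), $C(A)$ contains a copy of the wreath product $\langle z\rangle\wr\langle w\rangle$. Let $w'$ generate its top group and let $e$ generate one factor of its base. Then $w'$ has the same order as $w$, and $(w')^{-1}(e^{-1}w'e)$ has the same order as $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Let $g$ be outer. For finite $A\le H$ with trivial centre, put
\[
L_A=\{(g^{-1})^kg^{k'}\colon k,k'\in G_A\}.
\]
This set is closed under inverses and under conjugation by $G_A$. By Lemma~\ref{lem:inner} there is $u\in C(\langle A,g(A)\rangle)$ with $g(u)\ne u$. Then $w=g^{-1}(u)^{-1}u$ is a nontrivial element of $C(A)$, and $\iota_w=g^{-1}g^{\iota_u}\in L_A$. By Lemma~\ref{lem:two}, for every $z\in C(A)$ we can write $\iota_z=\ell\ell'$, where $\ell,\ell'\in L_A$ are conjugations by elements of $C(A)$.

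Define $\phi\colon G^4\to G$ by
\[
\phi(h_1,h_2,h_3,h_4)=(g^{-1})^{h_1}g^{h_2}(g^{-1})^{h_3}g^{h_4}.
\]
The case $A=1$ shows that the image of $\phi$ contains $\Inn(H)$, so it is dense.

Let $U\subseteq G^4$ be non-empty and open, and choose $(h_1,\dots,h_4)\in U$ with all $h_i$ inner. Then $g^{h_i}=g\iota_{b_i}$ for some $b_i\in H$. Choose a finite $A$ with trivial centre which contains the $b_i$ and satisfies $\prod_ih_iG_A\subseteq U$. For $k_i\in G_A$ we have $g^{h_ik_i}=g^{k_i}\iota_{b_i}$. Therefore $\phi(U)$ contains
\[
\iota_{b_1}^{-1}\,\ell\,\iota_{b_2}\iota_{b_3}^{-1}\,\ell'\,\iota_{b_4}\qquad\text{for all }\ell,\ell'\in L_A .
\]
If $\ell$ and $\ell'$ are conjugations by elements of $C(A)$, they commute with the $\iota_{b_i}$. So with $b=b_1^{-1}b_2b_3^{-1}b_4$, the set $\phi(U)$ contains $\iota_b\iota_z$ for all $z\in C(A)$. Hence it is dense in the open set $\iota_bG_A$.

By Lemma~\ref{lem:baire} the image of $\phi$ is comeagre, so every element of $G$ is a product of two elements of this image. This proves the first assertion. A proper normal subgroup of $G$ is therefore contained in $\Inn(H)\cong H$, which is simple by Lemma~\ref{lem:two} with $A=1$.
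\end{proof}

\end{document}
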